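\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dif}{\mathop{}\!\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title{Exceptional times of the singular birth-death model\\ via level sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In Kou's singular birth-death model, particles leave the origin at infinite rate and each performs one Brownian excursion. Kou showed that the times with infinitely many living particles form a dense set of Hausdorff dimension $1/2$, and that the time-space points occupied at these times form a set of dimension $1$. We give a short proof. By Baire's theorem, each particle visits almost every point of its range at an exceptional time, and this one fact yields the density and both lower bounds. The proof uses no Cantor construction, energy estimate or mass transference principle. In a separate section we also recover Kou's $\log\log$ criterion for the particle cloud near the origin.
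\end{abstract}

\section{Introduction and main results}
\subsection{Introduction}

Hairer and Weare \cite{HW} introduced the Brownian fan, a system in which every particle emits Brownian excursions at infinite rate. They observed that its population, although finite at any given time, is infinite on a dense random set of times. Kou \cite{Kou} studied the first generation of the fan, with the parent held at the origin, and named it the singular birth-death model. The main theorem of \cite{Kou} determines the Hausdorff dimensions of the set $\T$ of exceptional times and of the set $\mathcal S$ of time-space points occupied at those times.

The difficulty lies in the two lower bounds, which are proved separately in \cite{Kou}. For $\dim\T\geq1/2$, a random Cantor subset of $\T$ is built with positive probability, its dimension is estimated by a lemma of Orey and Taylor, and a zero-one law is applied. For $\dim\mathcal S\geq1$, a Frostman measure on $\T$ is lifted to the graph of a particle and its energy is estimated.

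Other routes are available, because $\T$ is the set of points covered infinitely often by a family of random intervals. Dimensions of such sets were computed by Jaffard \cite{Jaffard}, Fan and Wu \cite{FW} and Durand \cite{Durand}. They also follow from the mass transference principle of Beresnevich and Velani \cite{BV}, of which there are now simpler proofs \cite{Persson,EB,He}. Closest to our approach is that of Khoshnevisan, Peres and Xiao \cite{KPX}, applied to random coverings in \cite[Section 2]{JJKLSX}. There a second moment estimate and Baire's theorem show that the random set meets every test set of large enough dimension, and a theorem on fractal percolation turns this into a dimension bound. Each of these routes needs a further result to pass from $\T$ to $\mathcal S$, such as McKean's dimension doubling theorem \cite{McKean}.

Our object is to prove both bounds at once, without these tools. We keep the Baire argument of \cite{KPX,JJKLSX}, and take as test sets \emph{the level sets of the particles themselves}. The mean number of particles that are born in a gap of length $g$ of a level set, and outlive the gap, is a constant times $\sqrt g$. For a Brownian level set, $\sum\sqrt g$ diverges near every point. Baire's theorem then places an exceptional time in the level set. As this holds for almost every level, a trajectory maps $\T$ onto a set of positive Lebesgue measure. Projection gives $\dim\mathcal S\geq1$, and H\"older continuity gives $\dim\T\geq1/2$.

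Measuring a set by its gaps goes back to Besicovitch and Taylor \cite{BT}. Integrating hitting probabilities over the level is a familiar way to measure a Brownian image; see for instance \cite{KX}. Brownian level sets have dimension exactly $1/2$, the borderline case that the dimension criteria for hitting in \cite{KPX,JJKLSX} do not decide. Counting particles gap by gap handles this case in a few lines. Our upper bounds, and the proof that particles cluster only at the origin, are the standard arguments also used in \cite{Kou}.

Section \ref{sec:results} states the results and lists the textbook facts we need. Section \ref{sec:main} contains the whole proof of the main theorem. Section \ref{sec:profile} is a supplement, which proves the second theorem of \cite{Kou} on exceptional times. The limit theorems of \cite{Kou} are not considered here.

\subsection{Main results}\label{sec:results}

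Let $\mathcal E$ be the set of continuous paths $e\colon\R^+\to\R$ such that $\{u:e(u)\neq0\}=(0,\xi)$ for some lifetime $\xi=\xi(e)\in(0,\infty)$. It\^o's measure $\n$ on $\mathcal E$ has the transition kernel of Brownian motion killed at zero and the entrance law
\begin{equation*}
\n_u(\dif x)=\frac{|x|}{\sqrt{2\pi u^3}}\exp\left(-\frac{x^2}{2u}\right)\dif x,\qquad u>0.
\end{equation*}

\begin{definition}[Singular birth-death model]
Fix $\rho>0$, and let $\Theta=\sum_{i\geq1}\delta_{(t_i,e_i)}$ be a Poisson point process on $\R^+\times\mathcal E$ of intensity $\rho\dif t\otimes\n$. Put $J_i=(t_i,t_i+\xi(e_i))$. Particle $i$ is alive at the times $t\in\overline{J_i}$, with position $x_i(t)=e_i(t-t_i)$. We set
\begin{equation*}
X_t=\sum_{i:\,t\in\overline{J_i}}\delta_{x_i(t)},\qquad
\T=\{t\in\R^+:X_t(\R)=\infty\},
\end{equation*}
and $\mathcal S=\bigcup_i\mathcal S_i$, where $\mathcal S_i=\{(t,x_i(t)):t\in\T\cap\overline{J_i}\}$.
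\end{definition}

The main theorem is the following. Here $\dim$ is Hausdorff dimension.

\begin{theorem}[{\cite[Theorem 1.2]{Kou}}]\label{thm:main}
With probability one:
\begin{enumerate}[label=(\roman*)]
\item $\T$ is dense in $\R^+$;
\item $\dim\T=1/2$;
\item for every $\tau\in\T$, the positions of the particles alive at $\tau$ cluster at zero and nowhere else;
\item $\dim\mathcal S=1$.
\end{enumerate}
\end{theorem}

The supplementary theorem concerns $\langle X_t,f\rangle=\int f\dif X_t$ and the set $\T(f)=\{t:\langle X_t,f\rangle=\infty\}$, which is contained in $\T$.

\begin{theorem}[{\cite[Theorem 1.3]{Kou}}]\label{thm:loglog}
Suppose that $f\colon\R\to[0,\infty)$ is continuous, even, and non-decreasing on $\R^+$, and put
\begin{equation*}
D(f)=\int_0^{1/2}\frac{f(x)}{x\log(1/x)}\dif x.
\end{equation*}
\begin{enumerate}[label=(\roman*)]
\item If $D(f)<\infty$, then almost surely $t\mapsto\langle X_t,f\rangle$ is finite and continuous.
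\item If $D(f)=\infty$, then almost surely $\T(f)$ is dense, $\dim\T(f)=1/2$, and $t\mapsto\langle X_t,f\rangle$ is discontinuous.
\end{enumerate}
\end{theorem}

We write $|A|$ for Lebesgue measure and $\|e\|=\sup_u|e(u)|$. Besides Baire's theorem and basic properties of Brownian motion and Hausdorff dimension, we use three textbook facts.

\medskip\noindent
\textbf{It\^o's theorem} \cite[Chapter XII]{RY}. The excursions from zero of a standard Brownian motion, indexed by local time, form a Poisson point process of intensity $\dif\ell\otimes\n$. Moreover,
\begin{equation}\label{eq:tails}
\n(\xi>u)=\sqrt{\frac{2}{\pi u}},\qquad \n(\|e\|>h)=\frac1h.
\end{equation}
Consequently, a measurable property that almost surely holds for all excursions of a Brownian motion holds $\n$-almost everywhere. For example, $\n$-almost every $e$ is $\gamma$-H\"older for all $\gamma<1/2$.

\medskip\noindent
\textbf{Campbell's theorem} \cite[Section 3.2]{Kingman}. The sum of a measurable function $\varphi\geq0$ over a Poisson point process of intensity $\mu$ is almost surely finite if $\int(\varphi\wedge1)\dif\mu<\infty$, and almost surely infinite otherwise.

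\medskip\noindent
\textbf{Mecke's formula} \cite[Theorem 4.1]{LP}. For measurable $F\geq0$,
\begin{equation*}
\E\sum_iF(t_i,e_i,\Theta)=\rho\int_0^\infty\!\!\int_{\mathcal E}\E\, F(t,e,\Theta+\delta_{(t,e)})\,\n(\dif e)\dif t.
\end{equation*}

\section{Exceptional times and points}\label{sec:main}

Both the lower and the upper bounds come from one integral. By \eqref{eq:tails}, for $s>0$,
\begin{equation}\label{eq:integral}
\int(\xi^s\wedge1)\dif\n=s\sqrt{\frac2\pi}\int_0^1u^{s-3/2}\dif u
\quad\text{is finite if and only if }s>\frac12.
\end{equation}

\subsection{Lower bound: exceptional times in level sets}

A \emph{gap} of a closed set $Z\subseteq\R^+$ is a bounded component $(a,b)$ of $\R\setminus Z$. We call $Z$ \emph{rich} if, for every open interval $I$ that meets $Z$,
\begin{equation*}
\sum_{\text{gaps }(a,b):\ [a,b]\subseteq I}\sqrt{b-a}=\infty.
\end{equation*}
We also consider the following property of $Z$, which depends on $\Theta$:
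\begin{equation}\label{eq:H}
\text{if an open interval $I$ meets $Z$, then infinitely many $J_j$ meet $Z\cap I$.}\tag{H}
\end{equation}
The empty set has both properties. Both need only be checked for intervals $I$ with rational endpoints.

\begin{lemma}\label{lem:hit}
A deterministic rich set satisfies \eqref{eq:H} almost surely. Every nonempty closed set that satisfies \eqref{eq:H} meets $\T$.
\end{lemma}
\begin{proof}
Let $Z$ be rich, and let $I$ be a rational open interval that meets $Z$. Count the particles that are born in a gap $(a,b)$ with $[a,b]\subseteq I$ and die after time $b$. The gaps are disjoint, so this count is Poisson with mean
\begin{equation*}
\sum_{(a,b)}\rho\int_a^b\n(\xi>b-t)\dif t=\rho\sqrt{\frac8\pi}\sum_{(a,b)}\sqrt{b-a}=\infty.
\end{equation*}
It is therefore almost surely infinite. The interval $J_j$ of each counted particle contains the corresponding point $b\in Z\cap I$. This proves the first claim.

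For the second, \eqref{eq:H} says that $Z\cap\bigcup_{j\geq k}J_j$ is dense in $Z$ for every $k$. These sets are open in $Z$, so they have a common point by Baire's theorem. That point lies in infinitely many $J_j$.
\end{proof}

\begin{lemma}\label{lem:rich}
Fix $y\neq0$. For $\n$-almost every $e$, the level set $e^{-1}(y)$ is rich.
\end{lemma}
\begin{proof}
Let $B$ be a standard Brownian motion and $Z=\{t:B_t=y\}$. For rational $r>0$, let $\sigma_r=\min(Z\cap[r,\infty))$. By the strong Markov property, $B_{\sigma_r+\cdot}-y$ is a standard Brownian motion. Its excursion intervals, shifted by $\sigma_r$, are gaps of $Z$. By It\^o's theorem, Campbell's theorem and \eqref{eq:integral} with $s=1/2$, its excursions up to local time $1/m$ satisfy $\sum\sqrt\xi=\infty$, almost surely for all $m\in\N$. Local time is positive at all positive times, so these excursions are completed within a time that tends to $0$ as $m\to\infty$. Every open interval that meets $Z$ contains some $\sigma_r$. Hence $Z$ is almost surely rich.

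If $U$ is an excursion interval of $B$ away from zero, then $Z\cap U$ is closed because $y\neq0$. It is rich, as we see by applying the richness of $Z$ to $I\cap U$. So almost surely all excursions of $B$ have a rich level set at $y$, and It\^o's theorem gives the claim.
\end{proof}

\begin{proposition}\label{prop:range}
Almost surely, for every $i$, the set $x_i(\T\cap J_i)$ contains Lebesgue-almost every point of the interval $x_i(J_i)$.
\end{proposition}
\begin{proof}
For $y\neq0$, let $Z_i(y)=t_i+e_i^{-1}(y)$, a compact subset of $J_i$. By Mecke's formula, the expected number of $i$ for which $Z_i(y)$ fails \eqref{eq:H} is
\begin{equation*}
\rho\int_0^\infty\!\!\int_{\mathcal E}\pr\left[\,t+e^{-1}(y)\text{ fails \eqref{eq:H} for }\Theta+\delta_{(t,e)}\right]\n(\dif e)\dif t.
\end{equation*}
Adding a particle cannot destroy \eqref{eq:H}, so this integral vanishes by Lemmas \ref{lem:hit} and \ref{lem:rich}. By Fubini's theorem, almost surely, for almost every $y$, all the sets $Z_i(y)$ satisfy \eqref{eq:H}. If such a $y$ lies in $x_i(J_i)$, then $Z_i(y)$ is nonempty, and so it meets $\T$ by Lemma \ref{lem:hit}.
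\end{proof}

\begin{remark}
The events above are jointly measurable in $(t,e,y,\Theta)$. Indeed, $e^{-1}(y)$ meets an open interval exactly when $\min_{[a,b]}e\leq y\leq\max_{[a,b]}e$ for some rational $[a,b]\subseteq\R^+$ inside it. Property \eqref{eq:H} and the endpoints of the gaps are determined by countably many conditions of this form.
\end{remark}

\subsection{Upper bound and proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $M\in\N$ and $s>1/2$. By Campbell's theorem and \eqref{eq:integral}, almost surely $\sum_{i:\,t_i\leq M}|J_i|^s<\infty$. The intervals $\overline{J_i}$ with $t_i\leq M$ still cover $\T\cap[0,M]$ after any finite number of them is removed. Thus $\T\cap[0,M]$ has zero $s$-dimensional Hausdorff measure. It follows that $\dim\T\leq1/2$ almost surely.

Now, almost surely, for every $i$,
\begin{equation}\label{eq:chain}
1\leq\dim x_i(\T\cap J_i)\leq\dim\mathcal S_i\leq2\dim(\T\cap\overline{J_i})\leq2\dim\T\leq1.
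\end{equation}
The first inequality holds by Proposition \ref{prop:range}, since $x_i(J_i)$ has positive length. The second holds because projection does not increase dimension. For the third, $t\mapsto(t,x_i(t))$ is $\gamma$-H\"older on $\overline{J_i}$ for all $\gamma<1/2$, and a $\gamma$-H\"older map multiplies dimension by at most $1/\gamma$.

All terms in \eqref{eq:chain} are therefore equal to $1$. This proves (ii), and also (iv), as $\mathcal S$ is the countable union of the $\mathcal S_i$. It shows too that every $\overline{J_i}$ meets $\T$. Since $\n(\xi<u)=\infty$ for all $u>0$, every rational open interval in $\R^+$ almost surely contains some $\overline{J_i}$. This proves (i).

Finally, by \eqref{eq:tails}, almost surely for all $M\in\N$ only finitely many particles have $t_i\leq M$ and $\|e_i\|>1/M$. So at every $\tau\in\T$ the positions form an infinite sequence that tends to zero. At most two of its terms equal zero, because by Mecke's formula no two particles share a birth time or share a death time. This proves (iii).
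\end{proof}

\section{Profile of the particle cloud}\label{sec:profile}

Let $f$ be as in Theorem \ref{thm:loglog}. For any $a\in(0,1)$ and $q>1$, the substitution $x=a^{q^u}$ and the monotonicity of $f$ give
\begin{equation}\label{eq:condense}
D(f)=\infty\iff\int_0^\infty f(a^{q^u})\dif u=\infty\iff\sum_{k\geq0}f(a^{q^k})=\infty.
\end{equation}
The use of these doubly exponential scales is due to Kou \cite[Section 3]{Kou}.

\subsection{Continuity, Theorem \ref{thm:loglog} (i)}

This half is Kou's union bound, with parameters that shorten the computation.

\begin{proof}[Proof of Theorem \ref{thm:loglog} (i)]
Put $h_k=2^{-2^k}$ for $k\geq0$, and say that particle $i$ is of class $k$ if $h_k^2<\|e_i\|\leq h_k$. The density of $\n_u$ at any $x\neq0$ integrates to $1$ over $u>0$. Hence
\begin{equation*}
\int\xi\,\ind_{\{\|e\|\leq h\}}\dif\n\leq\int_0^\infty\n_u([-h,h])\dif u=2h.
\end{equation*}
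The number of class $k$ particles alive at some time in a given interval of length $h_k^3$ is thus Poisson, with mean at most
\begin{equation*}
\rho\int(\xi+h_k^3)\ind_{\{h_k^2<\|e\|\leq h_k\}}\dif\n\leq3\rho h_k.
\end{equation*}
This number exceeds $3$ with probability at most $(3\rho h_k)^4$. For $M\in\N$, we cover $[0,M]$ by $Mh_k^{-3}$ such intervals. Since $\sum h_k<\infty$, the Borel--Cantelli lemma shows that almost surely, for all large $k$, class $k$ contributes at most $3f(h_k)$ to $\langle X_t,f\rangle$ at every $t\leq M$.

By \eqref{eq:condense} we have $\sum f(h_k)<\infty$. In particular $f(0)=0$, so each particle contributes a continuous function of $t$. Up to time $M$, only finitely many particles are born in each class, and only finitely many with $\|e_i\|>h_0$. So on $[0,M]$ the function $\langle X_t,f\rangle$ is a uniformly convergent sum of continuous functions.
\end{proof}

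\subsection{Density and dimension, Theorem \ref{thm:loglog} (ii)}

As in Section \ref{sec:main}, we find an exceptional time in almost every member of a one-parameter family of sets. This time the family consists of the translates of a fixed self-similar set. Deducing a dimension bound from translates is classical; compare \cite[Section 3]{JJKLSX}.

\begin{proof}[Proof of Theorem \ref{thm:loglog} (ii)]
Fix $a\in(1/2,1/\sqrt2)$ and an integer $q\geq2$ with $\theta:=2^{q-1}a^q>1$. Let $K$ be the set obtained from $[0,1]$ by repeatedly keeping the two end pieces, of relative length $a^2$, of each interval. At level $n$ there are $2^n$ disjoint closed intervals of length $a^{2n}$. The entrance law and Brownian scaling give a constant $c\in(0,\infty)$ such that, for all $h>0$,
\begin{equation*}
G_h=\{e:|e(u)|\geq h\text{ for all }u\in[h^2,3h^2]\}\quad\text{satisfies}\quad\n(G_h)=c/h.
\end{equation*}

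Fix $y>0$. Call a level $n$ interval $[v,v+h^2]$ of $y+K$, where $h=a^n$, \emph{occupied} if $\Theta$ has an atom in $[v-2h^2,v-h^2]\times G_h$. Throughout the interval, this particle is at distance at least $h$ from zero, and its age lies in $[h^2,3h^2]$. Once $2a^{2n}\leq y$, the level $n$ intervals are occupied independently, each with probability $1-\exp(-\rho ca^n)$. A level $n$ interval contains $2^{(q-1)n}$ intervals of level $qn$. So for large $n$,
\begin{equation*}
\pr[\text{some level $n$ interval contains no occupied level $qn$ interval}]\leq2^n\exp(-\rho c\theta^n).
\end{equation*}
Almost surely, only finitely many of these events occur. They are jointly measurable in $(y,\Theta)$, so by Fubini's theorem this holds almost surely for almost every $y>0$.

Take such a $y$ and any interval of level $q^k$, with $k$ large. Inside it we can choose nested occupied intervals of levels $q^j$, $j>k$. Let $\tau\in y+K$ be their common point. The corresponding particles are distinct, because their ages at time $\tau$ lie in the disjoint intervals $[a^{2q^j},3a^{2q^j}]$. By \eqref{eq:condense},
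\begin{equation*}
\langle X_\tau,f\rangle\geq\sum_{j>k}f(a^{q^j})=\infty.
\end{equation*}
Thus $\T(f)\cap(y+K)$ is dense in $y+K$ for almost every $y>0$. As $0\in K$, the set $\T(f)$ is dense in $\R^+$. Moreover, $\T(f)-K$ contains almost every $y>0$.

Define $s\in(0,1/2)$ by $a^{2s}=2a^2$. If an interval $I$ has $a^{2n+2}<|I|\leq a^{2n}$ for some $n\geq0$, then
\begin{equation*}
|I-K|\leq2^n\cdot2a^{2n}=2a^{2ns}\leq4|I|^s.
\end{equation*}
Hence every countable cover of $\T(f)$ by intervals with lengths in $(0,1]$ has $\sum|I|^s=\infty$, and so $\dim\T(f)\geq s$. Letting $a\downarrow1/2$ along a sequence gives $s\uparrow1/2$. The matching upper bound follows from $\T(f)\subseteq\T$.

Finally, $\langle X_t,f\rangle$ is infinite on the dense set $\T(f)$ and finite outside the Lebesgue-null set $\T$. It is therefore discontinuous.
\end{proof}

\noindent\textbf{AI Declaration}. This note, including its proofs, was written by an AI system.

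\begin{thebibliography}{99}

\bibitem{BV} V. Beresnevich and S. Velani. A mass transference principle and the Duffin--Schaeffer conjecture for Hausdorff measures. \emph{Ann. of Math.}, 164:971--992, 2006.

\bibitem{BT} A. S. Besicovitch and S. J. Taylor. On the complementary intervals of a linear closed set of zero Lebesgue measure. \emph{J. London Math. Soc.}, 29:449--459, 1954.

\bibitem{Durand} A. Durand. On randomly placed arcs on the circle. arXiv:0806.0880, 2008.

\bibitem{EB} S. Eriksson-Bique. A new Hausdorff content bound for limsup sets. arXiv:2201.13412, 2022.

\bibitem{FW} A.-H. Fan and J. Wu. On the covering by small random intervals. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 40:125--131, 2004.

\bibitem{HW} M. Hairer and J. Weare. The Brownian fan. \emph{Comm. Pure Appl. Math.}, 68:1--60, 2015.

\bibitem{He} Y. He. A unified approach to mass transference principle and large intersection property. arXiv:2402.00513, 2024.

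\bibitem{Jaffard} S. Jaffard. The multifractal nature of L\'evy processes. \emph{Probab. Theory Related Fields}, 114:207--227, 1999.

\bibitem{JJKLSX} E. J\"arvenp\"a\"a, M. J\"arvenp\"a\"a, H. Koivusalo, B. Li, V. Suomala and Y. Xiao. Hitting probabilities of random covering sets in tori and metric spaces. \emph{Electron. J. Probab.}, 22, 2017. arXiv:1510.06630.

\bibitem{KPX} D. Khoshnevisan, Y. Peres and Y. Xiao. Limsup random fractals. \emph{Electron. J. Probab.}, 5:1--24, 2000.

\bibitem{KX} D. Khoshnevisan and Y. Xiao. Images of the Brownian sheet. arXiv:math/0409491, 2004.

\bibitem{Kingman} J. F. C. Kingman. \emph{Poisson Processes}. Oxford University Press, 1993.

\bibitem{Kou} R. Kou. Singular Birth-Death model. arXiv:2611.19362, 2026.

\bibitem{LP} G. Last and M. Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.

\bibitem{McKean} H. P. McKean. Hausdorff--Besicovitch dimension of Brownian motion paths. \emph{Duke Math. J.}, 22:229--234, 1955.

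\bibitem{Persson} T. Persson. A mass transference principle and sets with large intersections. arXiv:1911.10399, 2019.

\bibitem{RY} D. Revuz and M. Yor. \emph{Continuous Martingales and Brownian Motion}. Springer, third edition, 1999.

\end{thebibliography}

\end{document}
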